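\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Heegaard genus under gluing]{A counting proof of Schirmer's lower bound on Heegaard genus under gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schirmer's theorem that $g(M)\geq g(M_1)-1$ whenever $M$ is obtained by gluing $M_1$ to $M_2$ along an incompressible torus, and a minimal genus Heegaard surface of $M$ meets the torus in essential curves and meets $M_2$ in separating surfaces. We replace $M_2$ by a solid torus containing only disjoint annuli, and count the tubes needed to recover a Heegaard surface. A refinement of the count gives the tunnel number inequality $t(K_1\# K_2)\geq \max\{t(K_1),t(K_2)\}$ for all knots in $S^3$.
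\end{abstract}

\maketitle

\section{Introduction}

Suppose that a $3$-manifold $M$ is built by gluing $M_1$ to $M_2$. How much of the Heegaard genus $g(M_1)$ must survive in $M$? For connected sums all of it does, by a theorem of Haken \cite{Hak}. For gluings along incompressible tori, amalgamation gives $g(M)\leq g(M_1)+g(M_2)-1$, but Schultens and Weidmann \cite{SW} showed that $g(M)$ can be far smaller than this.

The same question arises for the tunnel number $t(K)=g(E(K))-1$ of a knot $K\subset S^3$ with exterior $E(K)$. Morimoto \cite{Mor} found knots with $t(K_1\# K_2)<t(K_1)+t(K_2)$, Kobayashi \cite{Kob} showed that the deficit is unbounded, and Scharlemann and Schultens \cite{SS} bounded it by a fraction of the sum.

In \cite{Sch1}, Schirmer proved that $g(M)\geq g(M_1)-1$ if some minimal genus Heegaard surface $F$ meets the gluing torus in essential curves and every component of $F_2=F\cap M_2$ separates $M_2$. He deduced that $t(K_1\# K_2)\geq \max\{t(K_1),t(K_2)\}$ when one summand is meridionally small, and he removed this restriction in \cite{Sch2}. Li \cite{Li} then showed that Heegaard genus does not increase when a knot exterior in a homology sphere is pinched to a solid torus. All three proofs replace $M_2$ by a solid torus and construct in it a system of surfaces modeled on the surfaces in $M_2$. Most of the work lies in nesting these surfaces correctly and identifying the pieces between them.

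Our purpose is to prove the main theorem of \cite{Sch1} without that construction. Suppose $F_2$ has $k$ components and $2n$ boundary circles. We join these circles in pairs by $n$ disjoint annuli in a solid torus, which is thereby cut into $n+1$ solid tori. The resulting closed surface becomes a Heegaard surface once we add a tube along each of the $2n$ annuli into which $F$ cuts the gluing torus. But $n+1$ of these tubes are unnecessary, one for each solid torus, and so are $k-1$ others, because it takes that many annuli to connect the components of $F_2$. This leaves at most $n-k$ tubes, and the Euler characteristic of $F_2$ pays for them.

Several ingredients come from earlier work. Substituting a solid torus for $M_2$, guided by the tree dual to $F_2$, is Schirmer's idea. Our dual disks are his primitive disk sets, under the name used by Li, and our joining annuli are a version of the minimal connective sets of \cite{Sch2}. Capping off surfaces with annuli in a solid torus, and adding tubes along essential arcs of annuli, go back to Scharlemann and Schultens \cite[Sections 4 and 5]{SS}. Tubed annuli also appear in \cite{Li}. What we add is the pairing of the boundary circles together with the count, which makes it unnecessary to imitate $F_2$.

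Section 2 collects standard facts. Section 3 proves the cutting and pasting statements we need, which are variants of those in \cite[Section 4]{SS} and \cite[Section 1]{Sch2}. The main theorem is proved in Section 4, including Schirmer's improvement by the genus of $F_2$ and his bound for Dehn fillings of $M_1$. Section 5 extends the count to generalized Heegaard splittings and deduces the tunnel number inequality for all knots. Section 6 comments on the hypotheses.

\section{Preliminaries}

Manifolds are compact, orientable and PL, and intersections are transverse. The manifolds $M$, $M_1$ and $M_2$ are connected and have no spheres in their boundary. We write $|X|$ for the number of components of $X$, and $X|P$ for $X$ cut open along a properly embedded surface $P$. The genus $g(S)$ of a surface is the sum of the genera of its components.

\begin{definition}\label{cb}
A \emph{compression body} $V$ is obtained from the disjoint union of some balls and a product $S\times[0,1]$, where $S$ is a closed and possibly empty surface, by attaching $1$-handles away from $S\times\{0\}$. We put $\partial_-V=S\times\{0\}$ and $\partial_+V=\partial V\setminus\partial_-V$. We allow $V$ to be disconnected. A \emph{Heegaard splitting} of $M$ is a decomposition into compression bodies $V_1,V_2$ that meet exactly in the \emph{Heegaard surface} $F=\partial_+V_1=\partial_+V_2$. The least genus of such a surface is $g(M)$.
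\end{definition}

Each component of a compression body has connected positive boundary. Since $M$ is connected, it follows that a Heegaard surface is automatically connected.

We use the notation $\partial_\pm C$ for any $3$-manifold $C$ whose boundary components have been divided into two classes. Cutting, gluing and drilling will always take place away from $\partial_-C$ and leave it unchanged. A properly embedded annulus is \emph{horizontal} if its boundary lies in $\partial_+C$, and \emph{spanning} if it runs from $\partial_+C$ to $\partial_-C$. A \emph{$\partial$-compressing disk} for a horizontal annulus $A$ is a disk $D$ whose boundary is the union of an essential arc $D\cap A$ of $A$ and an arc $D\cap\partial C\subset\partial_+C$.

The next two propositions are classical; see for instance \cite{BO,SSS}.

\begin{proposition}\label{disk}
If $E\subset C$ is a properly embedded disk with $\partial E\subset\partial_+C$, then $C$ is a compression body if and only if $C|E$ is.
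\end{proposition}

\begin{proposition}\label{standard}
Let $V$ be a compression body with no spheres in $\partial_-V$, and let $P$ be a union of disjoint incompressible annuli in $V$, each horizontal or spanning.
\begin{enumerate}
\item If $P$ contains a horizontal annulus, then some horizontal annulus of $P$ has a $\partial$-compressing disk that misses the rest of $P$.
\item If every annulus of $P$ is spanning, the structure in Definition \ref{cb} can be chosen so that $P$ is vertical in $S\times[0,1]$ and misses the handles.
\item An incompressible torus in $V$, or an incompressible annulus with boundary in $\partial_-V$, is parallel into $\partial_-V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take disks that cut $V$ into balls and a copy of $\partial_-V\times[0,1]$, and that meet the given surface minimally. The usual surgeries on innermost circles and outermost arcs show that the intersection consists of essential arcs of horizontal annuli. If it is nonempty, an arc outermost on the disks gives (1). Otherwise the surface lies in the product. There, spanning annuli can be made vertical, and the other surfaces in question are parallel into the boundary \cite[\S3]{Wal}. This gives (2) and (3), and an innermost parallelism contains a disk as in (1).
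\end{proof}

The rest of this section is used only in Section 5. For a surface $S$, put $x(S)=-\chi(S)/2$.

\begin{definition}
A \emph{generalized Heegaard splitting} of $M$ is a decomposition into compression bodies $V_1,\dots,V_{2r}$ that meet only in the \emph{thick} surfaces $\partial_+V_{2i-1}=\partial_+V_{2i}$ and the \emph{thin} surfaces $\partial_-V_{2i}=\partial_-V_{2i+1}$. We denote the unions of the thick and of the thin surfaces by $\Sigma^+$ and $\Sigma^-$, refer to the splitting as $\Sigma=\Sigma^+\cup\Sigma^-$, and put $g(\Sigma)=1+x(\Sigma^+)-x(\Sigma^-)$.
\end{definition}

We always have $g(M)\leq g(\Sigma)$. Indeed, the splitting builds $M$ by attaching handles to a collar of $\partial_-V_1$, and attaching all the $0$- and $1$-handles first produces a Heegaard surface of genus $g(\Sigma)$. In the other direction we use the following consequence of thin position \cite{ST} and \cite[Lemma 6]{Schu}; see \cite[Section 2]{SS}.

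\begin{proposition}\label{thin}
Let $A$ be an incompressible annulus properly embedded in the exterior $M$ of a knot in $S^3$. Then $M$ has a generalized Heegaard splitting $\Sigma$, with no spheres in $\Sigma^-$, such that $g(\Sigma)=g(M)$ and every curve of $\Sigma\cap A$ is essential in $A$.
\end{proposition}

\section{Dual Disks}

\begin{proposition}\label{annulus}
If a horizontal annulus $A\subset C$ has a $\partial$-compressing disk $D$, then $C$ is a compression body if and only if $C|A$ is.
\end{proposition}

\begin{proof}
A regular neighborhood $U$ of $A\cup D$ is a solid torus whose frontier consists of a disk $E$ and a parallel copy $A'$ of $A$. Moreover $U\cong A'\times[0,1]$ with $A'=A'\times\{0\}$. Let $C_0=\overline{C\setminus U}$. Then $C|E\cong C_0$ and $(C|A')|E\cong C_0\sqcup U$. By Proposition \ref{disk}, each of $C$ and $C|A'$ is a compression body exactly when $C_0$ is.
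\end{proof}

\begin{definition}
Let $P=A_1\cup\dots\cup A_n$ be a numbered union of disjoint horizontal annuli in $C$. A \emph{dual disk} for $A_j$ is a disk properly embedded in $C|P$, with boundary in $\partial_+(C|P)$, that meets the union of the two copies of $A_j$ in a single essential arc and misses both copies of $A_l$ for every $l>j$.
\end{definition}

If $P$ divides $C$ into two sides $X$ and $Y$, then a dual disk lies in one of them. A dual disk in $X$ remains a dual disk when $Y$ is exchanged for another manifold.

\begin{proposition}\label{order}
Let $V$ be a compression body with no spheres in $\partial_-V$, and let $P$ be a union of disjoint incompressible horizontal annuli. Then $V|P$ is a compression body, and the annuli can be numbered so that each has a dual disk. These disks can be chosen to miss any given union of disjoint incompressible spanning annuli in $V\setminus P$.
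\end{proposition}

\begin{proof}
Let $A_1$ be an annulus with a disk as in Proposition \ref{standard}(1). By Proposition \ref{annulus}, $V|A_1$ is a compression body. Repeat with the remaining annuli in $V|A_1$ to find $A_2$, and so on. The disks found along the way are dual disks.
\end{proof}

\begin{proposition}\label{drill}
Let $P=A_1\cup\dots\cup A_n$ be a numbered union of disjoint horizontal annuli in $C$ such that $C|P$ is a compression body. If we drill out of $C$ one essential arc of each $A_j$ that has no dual disk, the result is a compression body.
\end{proposition}

\begin{proof}
Start from $C|P$ and reglue the annuli in the order $A_n,\dots,A_1$. Drilling out an essential arc of $A_j$ amounts to identifying the two copies of $A_j$ only along the disk complementary to a neighborhood of that arc. This has the effect of attaching a $1$-handle. If instead $A_j$ has a dual disk, that disk misses all the annuli reglued so far. It therefore becomes a $\partial$-compressing disk when $A_j$ is reglued, and Proposition \ref{annulus} applies. So we have a compression body at every stage.
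\end{proof}

\section{Chords}

Let $M$ be obtained by gluing $M_1$ to $M_2$ along incompressible boundary tori, and let $T=M_1\cap M_2$. Let $M=V_1\cup_FV_2$ be a Heegaard splitting and put $F_i=F\cap M_i$. The \emph{connectivity graph} of $F_2$ has a vertex for each component of $M_2|F_2$ and an edge for each component of $F_2$. The hypotheses of \cite{Sch1} are the following.

\medskip
\noindent{\bf Property A:} Every curve of $F\cap T$ is essential in $T$.

\medskip
\noindent{\bf Property B:} The connectivity graph of $F_2$ is a tree. Equivalently, every component of $F_2$ separates $M_2$.

\medskip
For an essential simple closed curve $\lambda\subset T$, let $M_1(\lambda)$ be the Dehn filling of $M_1$ in which $\lambda$ bounds a disk.

\begin{theorem}[Schirmer]\label{main}
If $F$ has Properties A and B, then
\[
g(M_1)\leq g(F)-g(F_2)+1 .
\]
If moreover $F\cap T\neq\emptyset$ and $\lambda$ crosses each curve of $F\cap T$ once, then $g(M_1(\lambda))\leq g(F)-g(F_2)$. In particular, if $F$ has minimal genus then $g(M)\geq g(M_1)-1+g(F_2)$.
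\end{theorem}

\begin{proof}
If $F\cap T=\emptyset$, then by Proposition \ref{standard}(3) the side of $T$ that misses $F$ is a thickened torus. Either $M_1\cong M$ and $F_2=\emptyset$, or $g(M_1)=1$ and $F_2=F$. The inequality holds in both cases.

So let $|F\cap T|=2n>0$ and $k=|F_2|$. Every component of $F_2$ has boundary, and
\begin{equation}\label{euler}
\chi(F_2)=2k-2g(F_2)-2n .
\end{equation}
For $i=1,2$, the surface $P_i=T\cap V_i$ consists of $n$ incompressible horizontal annuli, which divide $V_i$ into $X_i=V_i\cap M_1$ and $Y_i=V_i\cap M_2$. By Proposition \ref{order}, $X_i$ is a compression body, and we can number the annuli of $P_i$ so that each has a dual disk in $X_i$ or in $Y_i$.

\medskip
\noindent\emph{Step 1: the chords.} Write $M_1(\lambda)=M_1\cup(\Delta\times S^1)$, where $\Delta$ is a disk bounded by $\lambda$ and the curves of $F\cap T$ have the form $\{p\}\times S^1$. Starting from a basepoint off $F$, the curve $\lambda$ traces a closed path in the connectivity tree. Root the tree at the initial vertex. Pair each step away from the root with the next step back across the same edge. These pairs are nested like parentheses, so we can join the paired points of $\lambda\cap F$ by $n$ disjoint chords in $\Delta$. By construction,
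\begin{equation}\label{chord}
\mbox{the two ends of each chord lie on the same component of $F_2$.}
\end{equation}

The chords cut $\Delta$ into $n+1$ disks, which we call \emph{regions}. The arcs of $\lambda$ on any one region all correspond to the same vertex of the tree, so they all lie in $P_1$ or all lie in $P_2$. Let $Z_i$ be the union of the solid tori $R\times S^1$ over the regions $R$ with arcs in $P_i$, and let $C_i=X_i\cup_{P_i}Z_i$. Then $M_1(\lambda)=C_1\cup C_2$. The two sides meet in a closed surface $F^*=\partial_+C_1=\partial_+C_2$, which is the union of $F_1$ and the annuli $(\mbox{chord})\times S^1$. Thus $\chi(F^*)=\chi(F_1)$.

\medskip
\noindent\emph{Step 2: the count.} Call an annulus $A_j$ of $P_i=A_1\cup\dots\cup A_n$ \emph{joining} if its two boundary circles lie in different components of $F_2\cup A_1\cup\dots\cup A_{j-1}$.

\smallskip
(a) \emph{A joining annulus has a dual disk in $X_i$.} Otherwise $A_j$ has a dual disk $D$ in $Y_i$. The part of $\partial D$ outside $A_j$ is then a path in $F_2\cup A_1\cup\dots\cup A_{j-1}$ between the two boundary circles of $A_j$.

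\smallskip
(b) \emph{There are at least $k-1$ joining annuli in $P_1\cup P_2$.} The space $F_2\cup P_1\cup P_2=F_2\cup T$ is connected. It stays connected as we delete the interiors of the non-joining annuli of each $P_i$ in decreasing order. So the joining annuli connect the $k$ components of $F_2$.

\smallskip
(c) \emph{For each region $R$, the highest-numbered annulus $A_j$ on $R\times S^1$ has a dual disk in $Z_i$ and is not joining.} The disk is $R\times\{\mathrm{pt}\}$. The part of $\partial R$ outside $A_j$ consists of chords and of arcs in lower-numbered annuli. By (\ref{chord}), each chord can be replaced by a path in $F_2$ with the same ends. This gives a path in $F_2\cup A_1\cup\dots\cup A_{j-1}$ between the two boundary circles of $A_j$.

\smallskip
The $n+1$ annuli in (c) are distinct from one another and from the joining annuli. Hence the number $\tau$ of annuli of $P_1\subset C_1$ and $P_2\subset C_2$ that have no dual disk satisfies
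\[
\tau\leq 2n-(k-1)-(n+1)=n-k .
\]

\medskip
\noindent\emph{Step 3: the tubes.} Choose disjoint essential arcs, one in each of these $\tau$ annuli. Remove a neighborhood of each arc from the $C_i$ that contains it, and give that neighborhood to the other side. Since $C_i|P_i=X_i\sqcup Z_i$ is a compression body, the removals turn $C_i$ into a compression body by Proposition \ref{drill}. The additions only attach $1$-handles to its positive boundary. We therefore obtain a Heegaard surface $F'$ of $M_1(\lambda)$, and by (\ref{euler}),
\[
\chi(F')=\chi(F_1)-2\tau\geq\chi(F_1)-2(n-k)=\chi(F)+2g(F_2).
\]
That is, $g(F')\leq g(F)-g(F_2)$.

Finally, repeat Step 3 after deleting an open disk from the interior of one region. This changes $\Delta\times S^1$ into a collar of $T$, so the ambient manifold is now $M_1$. One solid torus of $Z_1\sqcup Z_2$ becomes a thickened torus, which is a compression body with the new torus as its negative boundary. Just one of the dual disks counted above is lost, so at most one more tube is needed. Hence $g(M_1)\leq g(F)-g(F_2)+1$.
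\end{proof}

\section{Applications}

Applying Theorem \ref{main} to each side gives the symmetric form of the bound. As is pointed out in \cite[Section 5]{Sch1}, this form uses Property B on both sides of $T$.

\begin{corollary}
If a minimal genus Heegaard surface $F$ has Property A, and the connectivity graphs of $F_1$ in $M_1$ and of $F_2$ in $M_2$ are trees, then $g(M)\geq\max\{g(M_1),g(M_2)\}-1$.
\end{corollary}

For connected sums of knots we must allow thin surfaces. The hypotheses below are those of the well-configured splittings of \cite{Sch2}.

\begin{proposition}\label{general}
Let $M=M_1\cup_TM_2$ be as in Section 4, and let $\Sigma$ be a generalized Heegaard splitting of $M$ with no spheres in $\Sigma^-$. Suppose that $\Sigma\cap T$ is a nonempty union of essential curves which cut $T$ into horizontal and spanning annuli, and that every component of $\Sigma\cap M_2$ separates $M_2$. If $\lambda$ crosses each curve of $\Sigma\cap T$ once, then $g(M_1(\lambda))\leq g(\Sigma)$.
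\end{proposition}

\begin{proof}
Draw chords as in Step 1, using the rooted connectivity tree of $\Sigma\cap M_2$. Call the components of $M_2|(\Sigma\cap M_2)$ \emph{chambers}. Each region belongs to a chamber, and each chord belongs to a thick or a thin component of $\Sigma\cap M_2$. If $S$ is a union of such components, it has $m(S)=|\partial S|/2$ chords, and $x(S)=g(S)+m(S)-|S|$.

Fix a compression body $V$ of the splitting, and let $P$ be the union of the horizontal annuli of $T\cap V$. Number them by Proposition \ref{order}, with dual disks that miss the spanning annuli, and apply Proposition \ref{standard}(2) to $V|P$. This shows that $X=V\cap M_1$, and likewise each chamber in $V$, is obtained by attaching $1$-handles to some balls and to the product of $[0,1]$ with its part of $\partial_-V$. The spanning annuli form the sides of these products.

Let $R$ be a region of a chamber in $V$, and let $e$ be a thin chord on $R$. The two arcs of $\partial R$ adjacent to $e$ lie in spanning annuli. Join their far ends by an arc $e'\subset R$, cutting a rectangle off $R$. Do this disjointly for all such $R$ and $e$, and attach each $(\mbox{rectangle})\times S^1$ to $X$. This extends the product part of $X$ over the annuli $e\times S^1$, so the result is a compression body $X'$. The remainders of the regions give a union $Z$ of solid tori. It is glued to $X'$ along $P$ and along the annuli $e'\times S^1$, which we number after those of $P$. The dual disks in $X$ are still dual disks, and the highest-numbered annulus on each solid torus has a dual disk in $Z$.

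Do this for every $V$, and add tubes as in Step 3 along the $\tau$ gluing annuli that have no dual disk. We obtain a generalized Heegaard splitting of $M_1(\lambda)$ of genus $1+x(\Sigma^+\cap M_1)-x(\Sigma^-\cap M_1)+\tau$. It remains to prove that
\begin{equation}\label{total}
\tau\leq x(\Sigma^+\cap M_2)-x(\Sigma^-\cap M_2).
\end{equation}

For a chamber $Y$, let $F_Y=Y\cap\Sigma^+$, and let $S_Y$ be the component of $\Sigma\cap M_2$ through which one leaves $Y$ toward the root. For the root put $S_Y=\emptyset$. Let $\tau_Y$ be the contribution to $\tau$ from the regions of $Y$. We claim that
\begin{equation}\label{local}
\tau_Y\leq x(F_Y)-x(S_Y).
\end{equation}
Each thick component occurs in two of the surfaces $F_Y$, and each component, thick or thin, is $S_Y$ for exactly one $Y$. So summing (\ref{local}) gives (\ref{total}).

The regions of $Y$ carry $m(F_Y)$ gluing annuli, since each circle of $\partial F_Y$ bounds exactly one of them. The root has one region, and any other chamber has one region just beyond each chord of $S_Y$. In either case there are $x(S_Y)-g(S_Y)+1$ regions. Put $k=|F_Y|$. Then (\ref{local}) follows if we find at least
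\[
d=k-1+g(S_Y)-g(F_Y)
\]
annuli of $P$ on $Y$ that have dual disks in $X$ and are not highest-numbered on their solid tori, because
\[
m(F_Y)-\bigl(x(S_Y)-g(S_Y)+1\bigr)-d=x(F_Y)-x(S_Y).
\]
Let $a$ be the number of annuli of $P$ on $Y$, and let $B$ be their union with $F_Y$. The handle description of $Y$ shows that $B$ is connected, so $g(B)=g(F_Y)+a-k+1$.

Suppose first that $S_Y$ is thick or empty, so that $d\leq k-1$. Define joining annuli using $F_Y$ in place of $F_2$. As in (a) and (b), they have dual disks in $X$, and there are at least $k-1$ of them because $B$ is connected. None is highest-numbered on its solid torus. This follows from (c) if the region has no thin chord, and from our numbering if it has one.

Now suppose that $S_Y$ is thin. Then every region of $Y$ has a thin chord, so none of the $a$ annuli is highest-numbered. Say that $y$ of their chosen dual disks lie in $Y$. Attaching $2$-handles to $Y$ along its spanning annuli gives a connected compression body $\widehat Y$ with $g(\partial_+\widehat Y)=g(B)$ and $g(\partial_-\widehat Y)\geq g(S_Y)$. With $\mathbb{Z}/2$ coefficients, the kernel of $H_1(\partial_+\widehat Y)\rightarrow H_1(\widehat Y)$ has dimension $g(\partial_+\widehat Y)-g(\partial_-\widehat Y)$. The boundaries of the $y$ disks lie in this kernel. They are independent, since their intersection matrix with the cores of the corresponding annuli is triangular with ones on the diagonal. Hence $y\leq g(B)-g(S_Y)$, and the other $a-y\geq d$ annuli have dual disks in $X$.
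\end{proof}

The following theorem of \cite{Sch2} contains the meridionally small case treated in \cite{Sch1}.

\begin{theorem}[Schirmer]
For all knots $K_1,K_2\subset S^3$, we have $t(K_1\# K_2)\geq\max\{t(K_1),t(K_2)\}$.
\end{theorem}

\begin{proof}
We may assume that both knots are nontrivial, and by symmetry it is enough to bound $t(K_1)$. Write $M=E(K_1\# K_2)=E(K_1)\cup_AE(K_2)$, where the meridional annulus $A$ is incompressible and not boundary parallel. Choose $\Sigma$ as in Proposition \ref{thin} with $|\Sigma\cap A|$ least. Every piece into which $\Sigma$ cuts $A$ is horizontal or spanning. Otherwise, by Proposition \ref{standard}(3), either $A$ would be boundary parallel or an isotopy of a thin surface would reduce $|\Sigma\cap A|$. In particular $\Sigma\cap A\neq\emptyset$, and the two end pieces of $A$ are spanning.

Push $\partial E(K_2)$ slightly into $E(K_2)$ to obtain a torus $T$. It divides $M$ into $M_2\cong E(K_2)$ and $M_1\cong E(K_1)\cup_A(T\times[0,1])$, and it is incompressible in both. The curves of $\Sigma\cap T$ are meridians of $K_2$. They cut $T$ into copies of the interior pieces of $A$ and one horizontal annulus that runs alongside $\partial M$. Each component of $\Sigma\cap M_2$ caps off with meridian disks to a closed surface in $S^3$, and so separates $M_2$. Thus Proposition \ref{general} applies.

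Since $\lambda$ crosses the meridian once, $M_1(\lambda)$ is $E(K_1)$ with a solid torus attached along an annulus that is longitudinal in the solid torus. Hence $M_1(\lambda)\cong E(K_1)$, and $g(E(K_1))\leq g(\Sigma)=g(M)$.
\end{proof}

\section{Concluding Observations}

In the proof of Theorem \ref{main}, Property B serves only to produce disjoint chords satisfying (\ref{chord}). Any such chords would do, since a checkerboard coloring of the regions sorts them into $Z_1$ and $Z_2$. The proof also locates the extra $1$ in the bound for $g(M_1)$. If the highest-numbered annulus of some region has a dual disk in $X_i$, then puncturing that region costs nothing, and $g(M_1)\leq g(F)-g(F_2)$.

Our filling slope always crosses each intersection curve once. We therefore do not recover the full theorem of Li \cite{Li}, in which the slope is prescribed by homology. Nor does the count settle the torus case of \cite[Conjecture 6.3]{Sch1}, which predicts that $g(M)\geq g(M_1)-1$ with no hypothesis on the Heegaard surface.

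\end{document}
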